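\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def \be{\beta}
\def \ga{\gamma}
\def \ka{\varkappa}
\def \la{\lambda}
\def \ph{\varphi}
\def \R{\mathbb{R}}
\def \cN{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{\bf Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{An explicit example of non-uniqueness\\ of Leray-Hopf solutions for a dyadic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Filonov and Khodunov proved that for $\la>1$, $\be>2$ and a suitable force the dyadic model
$\dot u_n + \la^{2n}u_n - \la^{\be n}u_{n-1}^2 + \la^{\be(n+1)}u_nu_{n+1} = f_n$, $u_n(0)=0$,
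has two Leray-Hopf solutions. We give a short proof of this theorem.
The two solutions are written in closed form and are checked by differentiating a product.
\end{abstract}

\section*{Introduction}

We study the Cauchy problem
\begin{equation}
\label{system}
\begin{cases}
\dot u_n + \la^{2n}u_n - \la^{\be n}u_{n-1}^2 + \la^{\be(n+1)}u_nu_{n+1} = f_n, \qquad t\in[0,T],\\
u_n(0) = a_n, \qquad n=1,2,\ldots,
\end{cases}
\end{equation}
for real functions $u_n(t)$, with the convention $u_0\equiv 0$ and with parameters $\la>1$, $\be>0$.
The data are subject to the conditions $\{a_n\}\in l_2$ and
\begin{equation}
\label{force}
\sum_{n=1}^\infty \la^{-2n}\int_0^T f_n(t)^2\,dt<\infty .
\end{equation}
This model goes back to Desnyansky and Novikov \cite{DN}; see \cite{CDF} for a survey.
It imitates the Navier-Stokes equations in dimension $d$ when $\be=1+d/2$,
and \eqref{force} plays the role of the assumption $f\in L_2((0,T),W_2^{-1})$.

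\begin{defi}
A solution $\{u_n\}$ of \eqref{system} with $u_n\in W_2^1(0,T)$ is a Leray-Hopf solution if
\begin{equation}
\label{class}
\sup_{t\in[0,T]}\sum_{n=1}^\infty u_n(t)^2<\infty, \qquad
\sum_{n=1}^\infty\la^{2n}\int_0^T u_n(t)^2\,dt<\infty,
\end{equation}
and for every $t\in[0,T]$
\begin{equation}
\label{leray}
\sum_{n=1}^\infty\left(u_n(t)^2+2\la^{2n}\int_0^t u_n^2\,d\tau\right)
\le\sum_{n=1}^\infty\left(a_n^2+2\int_0^t f_nu_n\,d\tau\right).
\end{equation}
\end{defi}

The following facts are quoted for context and are not used below.

\begin{theorem}[\cite{F,FK}]
Problem \eqref{system} has at least one Leray-Hopf solution.
It has exactly one if $\be\le2$, and also if $\be>2$, all $f_n$ vanish and $a_n=o(\la^{(2-\be)n})$.
\end{theorem}

Filonov and Khodunov showed that for $\be>2$ a force can destroy uniqueness.
Our aim is a simpler proof of their result.

\begin{theorem}[\cite{FK}]
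\label{main}
Let $\la>1$, $\be>2$, and let all $a_n$ be zero.
Then for some $T>0$ and some $\{f_n\}$ satisfying \eqref{force},
problem \eqref{system} has two distinct Leray-Hopf solutions.
\end{theorem}

\begin{rem}
As in \cite{FK}, both solutions satisfy \eqref{leray} with equality.
In our example, moreover, all $u_n$ and $f_n$ are infinitely smooth,
and the solutions are exactly discretely self-similar.
Any $T>0$ can be taken, see Remark \ref{r13}.
\end{rem}

\begin{rem}
Our force has the same size as the one in \cite{FK}.
We do not address the question, raised there, of forces that decay rapidly in $n$.
\end{rem}

Let us mention some related work. Dai and Friedlander \cite{DF} carried the construction of \cite{FK}
over to dyadic models of magnetohydrodynamics.
Palasek \cite{Pa} obtained non-uniqueness without a force for a different dyadic system, the Obukhov model,
with large $\la$; his solutions are approximately discretely self-similar.
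For the forced Navier-Stokes equations themselves, non-uniqueness is due to
Albritton, Bru\'e and Colombo \cite{ABC}.

\subsection*{Idea of the proof}

Like \cite{FK}, we start from Golovkin's substitution $u^\pm=v\pm g$
(see also \cite{L}, and \cite{DM} for its use in self-similar variables).
The sequences $u^+$ and $u^-$ produce the same force if and only if
\begin{equation}
\label{linear}
\dot g_n+\la^{2n}g_n=2\la^{\be n}v_{n-1}g_{n-1}-\la^{\be(n+1)}v_ng_{n+1}-\la^{\be(n+1)}v_{n+1}g_n .
\end{equation}
We also follow \cite{FK} in building $v_n$ from two pulses of height $\sim\la^{(2-\be)n}$
and duration $\sim\la^{-2n}$.
In that paper three modes of $g$ interact at once. This leads to an eigenvalue problem
for a block of the evolution matrix of three coupled equations.
It is solved by a spectral analysis of the case of large constant coefficients,
followed by a perturbation argument \cite[\S\S4,\,5]{FK}.

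We time the pulses so that no eigenvalue problem arises.
The coefficient $v_n$ acts in \eqref{linear} in two ways: it rotates the vector $(\sqrt2\,g_n,g_{n+1})$,
and it changes the growth rate of $g_{n-1}$.
The first pulse of $v_n$ performs exactly a quarter turn, which empties $g_{n+1}$ into $g_n$.
The second pulse is postponed until $g_n$ has in turn been emptied into $g_{n-1}$.
By then there is nothing left for it to rotate, and it lets us prescribe the growth of $g_{n-1}$ at will.
So we can write down $g$ first and read off $v$ from it.
Handing a solution from one mode to the next, and recovering the coefficients from the solution,
is a classical device in the counterexamples to unique continuation of Pli\'s \cite{Pl} and Miller \cite{M}.

Since the growth is at our disposal, we can give $g_n$ the same scaling as $v_n$.
All the estimates then come down to one geometric series.

\medskip

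{\bf Plan of the paper.}
In \S\ref{s1} we state Theorem \ref{t11}, which concerns a single scalar equation,
and deduce Theorem \ref{main} from it. In \S\ref{s2} we solve that equation explicitly.

\section{Reduction to one equation}
\label{s1}

Throughout the paper
$$
\mu=\la^2,\qquad c=\sqrt2\,\la^{\be-2}.
$$

\begin{theorem}
\label{t11}
There exist real functions $V,G\in C_0^\infty(\R)$ that vanish for $s\le1$, such that $G(\mu)\ne0$ and
\begin{equation}
\label{profile}
G'(s)+G(s)=c^2\,V(s/\mu)G(s/\mu)-\mu V(s)G(\mu s)-\mu V(\mu s)G(s),\qquad s\in\R .
\end{equation}
\end{theorem}

The proof is given in \S\ref{s2}. For a function $U\in C_0^\infty(\R)$ define $\cN[U]\in C_0^\infty(\R)$ by
$$
\cN[U](s)=U'(s)+U(s)-\frac{c^2}2\,U(s/\mu)^2+\mu\,U(s)U(\mu s).
$$

\begin{lemma}
\label{l12}
Let $\be>2$, $T=1$. Let $U\in C_0^\infty(\R)$ be real and vanish for $s\le1$. Put $F=\cN[U]$ and
\begin{equation}
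\label{scaling}
u_n(t)=\la^{(2-\be)n}\,U(\mu^nt),\qquad f_n(t)=\la^{(4-\be)n}F(\mu^nt).
\end{equation}
Then \eqref{force} holds, and $\{u_n\}$ is a Leray-Hopf solution of \eqref{system} with $a_n=0$,
for which \eqref{leray} is an equality.
\end{lemma}

\begin{proof}
The functions $u_n$ are smooth and $u_n(0)=0$.
For $n=0$ formula \eqref{scaling} gives $u_0=0$ on $[0,1]$, in agreement with our convention.
With $s=\mu^nt$, the four terms on the left of \eqref{system} equal $\la^{(4-\be)n}$ times
$$
U'(s),\qquad U(s),\qquad -\la^{2\be-4}\,U(s/\mu)^2,\qquad \la^2\,U(s)U(\mu s)
$$
respectively. Hence \eqref{system} is satisfied.

Put $\ka=\la^{4-2\be}$; then $\ka<1$ because $\be>2$.
By \eqref{scaling} and the change of variable $s=\mu^nt$, each of the quantities
$$
\max_{[0,1]}u_n^2,\quad
\la^{2n}\!\int_0^1u_n^2\,dt,\quad
\la^{-2n}\!\int_0^1f_n^2\,dt,\quad
\int_0^1|f_nu_n|\,dt,\quad
\la^{\be(n+1)}\!\int_0^1u_n^2|u_{n+1}|\,dt
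$$
is at most $\ka^n$ times the corresponding constant
$$
\max_\R U^2,\quad \int_\R U^2\,ds,\quad \int_\R F^2\,ds,\quad \int_\R|FU|\,ds,\quad
\mu\int_\R U(s)^2|U(\mu s)|\,ds .
$$
The first three bounds give \eqref{class} and \eqref{force}.
Now multiply the $n$-th equation by $2u_n$, integrate over $(0,t)$ and add the results for $n\le m$.
The cubic terms telescope:
$$
\sum_{n=1}^m\left(u_n(t)^2+2\la^{2n}\int_0^tu_n^2\,d\tau\right)
+2\la^{\be(m+1)}\int_0^tu_m^2u_{m+1}\,d\tau
=2\sum_{n=1}^m\int_0^tf_nu_n\,d\tau .
$$
As $m\to\infty$, the sums converge and the remaining cubic term is $O(\ka^m)$.
In the limit we obtain \eqref{leray} with equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $V$ and $G$ from Theorem \ref{t11} and put $U^\pm=V\pm G$.
The difference $\cN[U^+]-\cN[U^-]$ is twice the difference between the left and the right sides of \eqref{profile}.
Thus $\cN[U^+]=\cN[U^-]$, and Lemma \ref{l12} turns $U^+$ and $U^-$ into
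Leray-Hopf solutions $\{u_n^+\}$ and $\{u_n^-\}$ on $[0,1]$ with zero initial data and the same force.
They are distinct, since
\begin{equation}
\label{distinct}
u_n^+(\mu^{1-n})-u_n^-(\mu^{1-n})=2\la^{(2-\be)n}\,G(\mu)\ne0,\qquad n=1,2,\ldots . \qedhere
\end{equation}
\end{proof}

\begin{rem}
\label{r13}
By \eqref{distinct}, the solutions remain distinct on $[0,T]$ for every $T\in(0,1)$.
For $T>1$ replace $t$ by $t-T+1$ in \eqref{scaling}.
It also follows from \eqref{scaling} that $\sum_n\la^{-\ga n}\int_0^Tf_n^2\,dt<\infty$ whenever $\ga>6-2\be$,
which is the range obtained in \cite{FK}.
\end{rem}

\section{Proof of Theorem \ref{t11}}
\label{s2}

Fix any real functions $\theta\in C^\infty(\R)$ and $\ph\in C_0^\infty(\la,\la^4)$ such that
$$
\theta(s)=\begin{cases}0,& s\le1,\\ \pi/2,& s\ge\la,\end{cases}
\qquad\qquad
\ph(s)=\ln c+(1-\mu^{-1})s\quad\text{for } s\in[\la^2,\la^3],
$$
and extend $\ph$ by zero to $\R$. Put $R(s)=e^{\ph(s)-s}$ and
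\begin{equation}
\label{GV}
G(s)=R(s)\,\sin\theta(s)\,\cos\theta(s/\mu),\qquad
V(s)=-\frac{\theta'(s)}{c\mu}-\frac{\ph'(s/\mu)}{\mu}.
\end{equation}
Both functions are smooth. The function $G$ is supported in $[1,\la^3]$, and $G(\mu)=R(\mu)>0$.
The first term of $V$ is supported in $[1,\la]$ and the second in $[\la^3,\la^6]$.
It remains to check \eqref{profile}.

On the interval $1\le s\le\la$, which contains the support of $\theta'$, we have
$\ph(s)=0$ and $\mu s\in[\la^2,\la^3]$, so that
\begin{equation}
\label{match}
R(\mu s)=ce^{-s}=cR(s),\qquad \cos\theta(s/\mu)=1,\qquad \sin\theta(\mu s)=1 .
\end{equation}
We compute the three terms on the right of \eqref{profile}.

1) The second term of $V(s)$ vanishes for $s\le\la^3$, and $G(s)$ vanishes for $s\ge\la^3$.
Hence only the first term contributes to $V(s)G(s)$, and by \eqref{match}
$$
V(s)G(s)=-\frac1{c^2\mu}\,\theta'(s)R(\mu s)\sin\theta(s),\qquad s\in\R.
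$$
Replacing $s$ by $s/\mu$, we find
\begin{equation}
\label{term1}
c^2\,V(s/\mu)G(s/\mu)=-\mu^{-1}R(s)\,\theta'(s/\mu)\sin\theta(s/\mu).
\end{equation}

2) Since $G(\mu s)=0$ for $s\ge\la$, again only the first term of $V(s)$ contributes to $V(s)G(\mu s)$.
By \eqref{match},
\begin{equation}
\label{term2}
-\mu V(s)G(\mu s)=R(s)\,\theta'(s)\cos\theta(s).
\end{equation}

3) We have $\theta'(\mu s)=0$ for $s\ge1$ and $G(s)=0$ for $s\le1$.
So only the second term of $V(\mu s)$ contributes to $V(\mu s)G(s)$:
\begin{equation}
\label{term3}
-\mu V(\mu s)G(s)=\ph'(s)G(s).
\end{equation}

Finally, differentiate the product that defines $G$.
We have $R'+R=\ph'R$. Moreover, $\cos\theta(s/\mu)=1$ wherever $\theta'(s)\ne0$,
and $\sin\theta(s)=1$ wherever $\theta'(s/\mu)\ne0$. Therefore
$$
G'(s)+G(s)=\ph'(s)G(s)+R(s)\,\theta'(s)\cos\theta(s)-\mu^{-1}R(s)\,\theta'(s/\mu)\sin\theta(s/\mu).
$$
The right side is the sum of \eqref{term3}, \eqref{term2} and \eqref{term1}. This proves \eqref{profile}. \qed

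\end{document}
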